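\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.}}

\begin{document}

\title[The Alexander--McTague problem]{The Alexander--McTague Problem and Phase Transitions to Body-Centered Cubic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Landau theory of freezing, the order parameter is a sum of plane waves of one wavelength. Alexander and McTague asserted in 1978 that its cubic invariant is largest for the body-centered cubic (bcc) structure. We prove this for arbitrary wave directions, amplitudes and phases, and find all maximizers: they are the bcc waves and a family of twinned waves. As applications we obtain bcc ground states for a class of Landau energies, and the sharp energy barrier near the spinodal for the Ohta--Kawasaki and phase field crystal equations on three-dimensional flat tori. The proof of the main inequality uses a $2$-adic absolute value on the real numbers.
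\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an isotropic liquid is close to losing its stability, its soft modes are the plane waves of a single wave number, in all directions. A crystal or quasicrystal is then described to leading order by a sum $v$ of such waves. The first term of the free energy that distinguishes between structures is the mean value $\av{v^3}$. The aim of this article is to maximize it. We show that in three dimensions
\begin{equation}\label{main}
|\av{v^3}|\le \frac{2}{\sqrt3}\,\av{v^2}^{3/2}
\end{equation}
for any number of waves. The constant is the value for the bcc structure.

That bcc should be the maximizer is the assertion of Alexander and McTague \cite{AM}. It is a basic ingredient of weak crystallization theory; see the reviews \cite{KLM,Ta}. Their argument compares a few symmetric sets of wave vectors. Groh and Mulder \cite{GM} compared further crystal structures by a bifurcation analysis. They and Klein \cite{Kl} stressed that near the spinodal the cubic term selects an unstable state, which need not resemble the stable solid. Martin, Gopalakrishnan and Demler \cite{MGD} minimized Landau energies numerically over large sets of wave vectors. Rigorous results on bcc order in related models restrict the competitors, for example to a neighborhood of a symmetric solution \cite{BW} or to Bravais lattices \cite{MN}. For cubic moments of eigenfunctions in two dimensions see \cite{WZ}. To our knowledge, (\ref{main}) has not been proved before.

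Our starting point is the work of Ma and Wang \cite{MW} on the Cahn--Hilliard equation. They reduce the equation to the critical eigenspace and read off the transition from the triple products of eigenfunctions. When these do not decide, they use the next coefficient, corrected by the stable modes. In an isotropic medium the critical eigenspace can have arbitrarily large dimension, so the triple products cannot be computed case by case. We bound them on all eigenspaces at once, and then use the corrected coefficient to choose among the maximizers.

The bound comes from sorting the wave vectors by a $2$-adic absolute value on $\R$, a device borrowed from Monsky's theorem on dissections of a square \cite{Mo}. A $3$-adic argument was recently used by Xie and Zhang \cite{XZ} for sixth moments of eigenfunctions on the two-dimensional torus. We also use a transfer of weight in the manner of Zykov \cite{Zy} and Motzkin and Straus \cite{MS}.

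Three further results follow. First, bcc is not the only maximizer. Equality in (\ref{main}) also holds for a continuous family of twinned waves, and for no others. Second, if the quartic term of the Landau energy acts only on the coarse-grained intensity, a bcc wave is a ground state among all periodic and quasiperiodic density waves. It is the only one, up to rigid motions, if one explicit coefficient is positive. Third, on every flat torus with a single critical wave number, the energy barrier around the homogeneous state obeys a sharp universal lower bound near the spinodal. When the bound is attained and the torus admits twinned waves, the sign of a parameter $K$ tells whether the transition state is bcc or twinned. For a purely local quartic term we bound the transition point from both sides, but we do not identify the ground state.

Section 2 sets up the models. Inequality (\ref{main}) is proved in Section 3, and its equality cases are found in Section 4. Sections 5 and 6 treat the Landau energy and the evolution equations, and Section 7 interprets the results. Two combinatorial lemmas are proved in the Appendix.

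\section{Models for Weak Crystallization}

Fix $\kappa>0$. A \emph{density wave} is a real trigonometric polynomial
\[
v(x)=\sum_{k\in E}v_k\ee^{\ii k\cdot x},\qquad v_{-k}=\overline{v_k}\neq0,
\]
where $E=-E$ is a finite subset of $\Sigma=\{k\in\R^3: k\cdot k=\kappa^2\}$, called the \emph{star} of $v$. No periodicity is assumed. Writing $\av{\cdot}$ for the spatial mean, we have
\begin{equation}\label{moments}
\|v\|^2:=\av{v^2}=\sum_k|v_k|^2,\qquad \av{v^3}=\sum_{p+q+r=0}v_pv_qv_r .
\end{equation}

We next describe the maximizers. Take vectors $e_1,e_2,e_3,h$ with
\[
e_1+e_2+e_3=0,\qquad e_i\cdot e_i=\tfrac13\kappa^2,\qquad e_i\cdot h=0,\qquad h\cdot h=\tfrac23\kappa^2,
\]
and put
\[
U^0=\{e_i-e_j:i\ne j\},\qquad U^\pm=\{e_i\pm h,\ -(e_i\pm h): 1\le i\le3\}.
\]
Each of $U^0\cup U^+$ and $U^0\cup U^-$ consists of the twelve edge vectors of a regular tetrahedron. Such a set is a \emph{bcc star}, and $U^0\cup U^+\cup U^-$ is a \emph{twin star}. For $0\le\tau\le1$ and complex numbers with $|\zeta_+|^2=\tau$, $|\zeta_-|^2=1-\tau$, let
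\begin{equation}\label{twin}
\begin{aligned}
&v=\frac1{\sqrt{12}}\big(Y+ZW+\overline{ZW}\big),\\
&Z=\sum_{j=1}^3\ee^{\ii e_j\cdot x},\qquad Y=|Z|^2-3,\qquad W=\zeta_+\ee^{\ii h\cdot x}+\zeta_-\ee^{-\ii h\cdot x}.
\end{aligned}
\end{equation}
Let $\V_\tau$ be the set of all translates of such waves, in all orientations. On $\V_\tau$,
\begin{equation}\label{value}
\|v\|=1,\qquad \av{v^3}=\frac{\av{Y^3}+6\av{Y|Z|^2}}{12^{3/2}}=\frac{12+36}{12^{3/2}}=\frac2{\sqrt3}.
\end{equation}
The set $\V_0=\V_1$ consists of the \emph{bcc waves}, the images under rigid motions of
\[
\frac2{\sqrt3}(\cos y_1\cos y_2+\cos y_2\cos y_3+\cos y_3\cos y_1),\qquad y=\kappa x/\sqrt2 .
\]
For $0<\tau<1$ we speak of \emph{twinned waves}.

For a density wave with $v^2=\sum_q w_q\ee^{\ii q\cdot x}$, let $N_v(s)$ be the sum of $|w_q|^2$ over $q\cdot q=s\kappa^2$. Our first model is the Landau energy
\begin{equation}\label{landau}
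\mathcal F(v)=\frac r2\av{v^2}-\frac\gamma3\av{v^3}+\frac g4\sum_{s}J(s)N_v(s),
\end{equation}
where $\gamma,g>0$, $J\ge0$ and $J(0)=1$. The last term is a radial pair interaction of the intensity $v^2$. If $J(s)=0$ for all $s>0$, it is the structure-independent term $\frac g4\av{v^2}^2$ underlying the argument of \cite{AM}. If $J\equiv1$, it is the local term $\frac g4\av{v^4}$.

The second model lives on a flat torus $\Omega=\R^3/\Gamma$:
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\Delta\big[\omega(-\Delta)u-\lambda u-\gamma u^2+gu^3\big],\qquad \av u=0 .
\end{equation}
We allow two symbols. The choice $\omega(t)=t+\sigma/t$, $\sigma\ge0$, gives the Ohta--Kawasaki equation \cite{OK}, which for $\sigma=0$ is the Cahn--Hilliard equation. The choice $\omega(t)=(1-t)^2$ gives the phase field crystal equation \cite{EG}. Equation (\ref{pde}) is a gradient flow of
\begin{equation}\label{energy}
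F(u)=\Big\langle\frac12u\,(\omega(-\Delta)-\lambda)u-\frac\gamma3u^3+\frac g4u^4\Big\rangle,
\end{equation}
defined on the space $X$ of mean-zero functions in $H^1(\Omega)$ or $H^2(\Omega)$, respectively. In both models the case $\gamma<0$ reduces to $\gamma>0$ by changing the sign of the order parameter.

\section{The Cubic Invariant for General Stars}

\begin{thm}\label{t1}
Every density wave satisfies $|\av{v^3}|\le\frac2{\sqrt3}\|v\|^3$.
\end{thm}

\begin{rem}
In particular, the bound holds for every nonconstant real Laplace eigenfunction on every flat three-dimensional torus. By monotone convergence, the triple sum in (\ref{moments}) converges absolutely and obeys the same bound for infinite stars with square summable coefficients.
\end{rem}

In Sections 3 and 4 and in the Appendix we scale so that $\kappa^2=2$. A \emph{triad} is an ordered triple $(p_1,p_2,p_3)\in\Sigma^3$ with sum zero. Two points $p,q\in\Sigma$ are two entries of a triad exactly when $p\cdot q=-1$, and we then call them \emph{neighbors}. For finitely supported functions on $\Sigma$ put
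\[
T(f_1,f_2,f_3)=\sum_{\text{triads}}f_1(p_1)f_2(p_2)f_3(p_3),\qquad T(f)=T(f,f,f).
\]
The norm $\|f\|$ is the $\ell^2$ norm, and the \emph{mass} of a set is the sum of $f^2$ over it. A set $M$ is \emph{symmetric} if $M=-M$.

We use the standard fact that the $2$-adic absolute value extends from $\mathbb Q$ to $\R$; see \cite[Ch.~XII]{La} and \cite{Mo}. Thus there is a map $|\cdot|_2:\R\to[0,\infty)$, vanishing only at $0$, with
\[
|xy|_2=|x|_2|y|_2,\qquad |x+y|_2\le\max(|x|_2,|y|_2),\qquad |2|_2=\tfrac12,\qquad |3|_2=1 .
\]
The residue field $\F=\{|x|_2\le1\}/\{|x|_2<1\}$ has characteristic $2$. We write $[x]\in\F$ for the residue of $x$.

Three disjoint finite sets $A_1,A_2,A_3\subset\Sigma$ are called \emph{narrow} if
\[
|p\cdot(q-q')|_2<1\qquad\text{for all } p\in A_1\cup A_2\cup A_3,\quad q,q'\in A_j,\quad 1\le j\le3 .
\]
By their triads we mean those in $A_1\times A_2\times A_3$. The next lemma is the central step. It depends both on the dimension being three and on the prime being two.

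\begin{lem}\label{labels}
Let $A_1,A_2,A_3$ be narrow, with at least two triads. Fix one of them, $a=(a_1,a_2,a_3)$. Let $\rho$ be the maximum of $|a_i\cdot(p_j-a_j)|_2$ over all $i,j$ and all their triads $p$, and choose $\varpi\in\R$ with $|\varpi|_2=\rho$. Then $0<\rho<1$, and the following hold.
\begin{enumerate}
\item For all triads $p,p'$ and all $i,j$, we have $|(p_i-a_i)\cdot(p_j'-a_j)|_2<\rho$.
\item For $\{i,j,l\}=\{1,2,3\}$ and every triad $p$,
\[
\xi_l(p):=\big[a_i\cdot(p_j-a_j)/\varpi\big]=\big[a_j\cdot(p_i-a_i)/\varpi\big].
\]
So the label $\xi_l$ is determined by $p_i$ alone, and also by $p_j$ alone.
\item At least one of $\xi_1,\xi_2,\xi_3$ is not constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=p_j-a_j$. Since $p_j$ and $a_j$ have the same length,
\begin{equation}\label{two}
\delta\cdot\delta=-2\,a_j\cdot\delta .
\end{equation}
Some $\delta$ is nonzero, so $\rho>0$. Narrowness gives $\rho<1$.

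Write $\delta=\delta^\parallel+\nu n$, where $n$ is a unit normal to the plane of $a_1,a_2,a_3$. For vectors $y,y'$ in that plane,
\[
y\cdot y'=\tfrac13\sum_i(a_i\cdot y)(a_i\cdot y').
\]
Hence $|\delta^\parallel\cdot\delta'^\parallel|_2\le\rho^2$ for any two of the differences $\delta,\delta'$. By (\ref{two}),
\[
|\nu|_2^2=|\delta\cdot\delta-\delta^\parallel\cdot\delta^\parallel|_2\le\max(\rho/2,\rho^2)<\rho .
\]
As $\delta\cdot\delta'=\delta^\parallel\cdot\delta'^\parallel+\nu\nu'$, this proves (1).

For $i\neq j$, the equation $p_i\cdot p_j=a_i\cdot a_j$ reads
\[
a_i\cdot(p_j-a_j)+a_j\cdot(p_i-a_i)=-(p_i-a_i)\cdot(p_j-a_j),
\]
so (2) follows from (1). Finally, $a_1+a_2+a_3=0$ implies that the maximum defining $\rho$ is attained with $i\ne j$. Thus some label takes a nonzero value, while all labels vanish at $a$.
\end{proof}

\begin{lem}\label{narrow}
If $f_1,f_2,f_3\ge0$ have narrow supports, then
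\[
T(f_1,f_2,f_3)\le\|f_1\|\|f_2\|\|f_3\| .
\]
\end{lem}

\begin{proof}
We use induction on the number of triads, the case of at most one being clear. Suppose, say, that $\xi_3$ is not constant. For each of its values $s$ and for $i=1,2$, let $f_i^s$ be the restriction of $f_i$ to the $i$-th entries of the triads with $\xi_3=s$. By Lemma \ref{labels}(2), different values of $s$ give disjoint supports, and the triads of $(f_1^s,f_2^s,f_3)$ are exactly those with $\xi_3=s$. Therefore
\begin{equation}\label{split}
T(f_1,f_2,f_3)=\sum_sT(f_1^s,f_2^s,f_3)\le\|f_3\|\sum_s\|f_1^s\|\|f_2^s\|\le\|f_1\|\|f_2\|\|f_3\| .
\end{equation}
This closes the induction.
\end{proof}

A triple of nonzero functions giving equality in Lemma \ref{narrow} will be called \emph{tight}.

\begin{proof}[Proof of Theorem \ref{t1}]
By (\ref{moments}) it suffices to show that $T(f)\le2/\sqrt3$ for even $f\ge0$ with $\|f\|=1$. We argue by induction on the size of the support $E$, and may assume that $E$ contains a triad.

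\step1 A \emph{splitting} of $E$ is a pair of disjoint nonempty symmetric sets $M,M'\subset E$ such that no triad in $E$ has exactly one entry in $M$, or exactly one entry in $M'$. No triad in $E$ can then meet both sets.

Suppose there is a splitting, with masses $\mu,\mu'$. For $0\le s\le\mu+\mu'$, multiply $f$ by $\sqrt{s/\mu}$ on $M$ and by $\sqrt{(\mu+\mu'-s)/\mu'}$ on $M'$. The norm is unchanged, and the value of $T$ becomes
\begin{equation}\label{convex}
c_0+c_1s+c_2s^{3/2}+c_2'(\mu+\mu'-s)^{3/2}.
\end{equation}
Here $c_2,c_2'\ge0$ come from the triads inside $M$ and inside $M'$. This function is convex, so $T(f)$ is at most its value at one of the endpoints. There the support is smaller, and the induction hypothesis applies. We may thus assume that $E$ has no splitting.

\step2 Let $d=\max_{p,q\in E}|p\cdot q|_2$. Then $d\ge1$, because $E$ contains a triad. Choose $\vartheta\in\R$ with $|\vartheta|_2=d$, taking $\vartheta=1$ if $d=1$. The matrix $([p\cdot q/\vartheta])_{p,q\in E}$ is nonzero and symmetric, and its diagonal vanishes because $p\cdot p=2$. It therefore defines an alternating form on $\F^E$, and has even rank. Its $4\times4$ minors vanish since $E\subset\R^3$, so the rank is two.

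Passing to the quotient by the radical, we obtain a map $\pi:E\to\F^2$ with
\begin{equation}\label{det}
[p\cdot q/\vartheta]=\det(\pi p,\pi q).
\end{equation}
Integer relations among the vectors of $E$ give elements of the radical. Hence $\pi(-p)=\pi p$, and $\pi p_1+\pi p_2+\pi p_3=0$ for every triad in $E$.

Suppose $d>1$. By (\ref{det}), the images of the entries of a triad lie on one line through the origin. As their sum is zero, it is impossible that exactly one of them is nonzero. Choose $p,q$ with $\det(\pi p,\pi q)\ne0$. Then the preimages of $\F^\times\pi p$ and $\F^\times\pi q$ form a splitting. This contradiction shows that $d=1$.

\step3 Let $P=\pi(E)$. Let $\mathcal L$ be the family of sets $\{u_1,u_2,u_3\}\subset P$ with $u_1+u_2+u_3=0$ and $\det(u_i,u_j)=1$ for $i\ne j$. Every triad in $E$ maps onto a member of $\mathcal L$. For $u\ne u'$ there is at most one $w$ with $\det(u,w)=\det(u',w)=1$, since these equations force $u,u'$ to be linearly independent. So Lemma \ref{system} applies to $\mathcal L$.

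Let $f_u$ be the restriction of $f$ to $\pi^{-1}(u)$. By (\ref{det}), any three distinct sets $\pi^{-1}(u)$ are narrow. Lemmas \ref{narrow} and \ref{system} now give
\begin{equation}\label{chain}
T(f)=6\sum_{\mathcal L}T(f_{u_1},f_{u_2},f_{u_3})\le6\sum_{\mathcal L}\|f_{u_1}\|\|f_{u_2}\|\|f_{u_3}\|\le\frac6{3^{3/2}}=\frac2{\sqrt3},
\end{equation}
as required.
\end{proof}

\section{Maximizers: BCC and Twinned Waves}

\begin{thm}\label{t2}
A density wave with $\|v\|=1$ satisfies $\av{v^3}=2/\sqrt3$ if and only if $v\in\V_\tau$ for some $\tau\in[0,1]$.
\end{thm}

\begin{proof}
One direction is (\ref{value}). For the other, call a finitely supported even function $f\ge0$ \emph{extremal} if $\|f\|=1$ and $T(f)=2/\sqrt3$. In Steps 1--5 we prove, by induction on the size of the support $E$, that every extremal $f$ has the form
\begin{equation}\label{shape}
12f^2=\mathbf 1_{U^0}+\tau\mathbf 1_{U^+}+(1-\tau)\mathbf 1_{U^-}
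\end{equation}
for some choice of $e_i,h,\tau$. The phases are treated in Step 6.

\step1 Call a triad \emph{heavy} if $f^2=1/12$ at its three entries. We show that one heavy triad $a$ forces (\ref{shape}).

Choose $e_i,h$ so that $U^0=\{\pm a_1,\pm a_2,\pm a_3\}$. By Theorem \ref{t1}, $f$ is a maximizer, and its Euler--Lagrange equation gives
\begin{equation}\label{EL}
\frac2{\sqrt3}f(k)=\sum_{p+q+k=0}f(p)f(q)\le\sum_{p\cdot k=-1}f(p)^2\qquad(k\in E).
\end{equation}
Summing over $k\in U^0$ yields $2\le\sum_pn(p)f(p)^2$, where $n(p)$ counts the indices $i$ with $a_i\cdot p=\pm1$. The three numbers $a_i\cdot p$ add up to zero. So $n(p)\le2$, with equality only if they are a permutation of $\pm(1,1,-2)$ or of $(1,-1,0)$.

In the first case $p\in U^0$. In the second, the projection of $p$ on the plane of $a$ is some $(a_i-a_j)/3$, that is, one of the vectors $\pm e_l$. Then $p\in U^+\cup U^-$. It follows that $E\subset U^0\cup U^+\cup U^-$, and that equality holds in (\ref{EL}) for $k\in U^0$. Applied to the triads
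\begin{equation}\label{side}
\big(e_i\pm h,\ -(e_j\pm h),\ e_j-e_i\big),
\end{equation}
this equality shows that $f$ is constant on $U^+$ and on $U^-$. Thus (\ref{shape}) holds, and it remains to find a heavy triad.

\step2 Suppose that $E$ has a splitting $M,M'$. The convex function (\ref{convex}) then has an interior maximum, so it is constant. Hence every triad in $E$ has zero or two entries in $M$. Moreover, the two endpoint functions are extremal. Their supports are $G=E\setminus M'$ and $G'=E\setminus M$, they agree with $f$ on $G\setminus M\subset G'$, and by induction both are of the form (\ref{shape}).

Write $G=U^0\cup U^+$ or $G=U^0\cup U^+\cup U^-$. If $U^0\cap M=\emptyset$, then $U^0$ contains a heavy triad. Otherwise we may number the $e_i$ so that $e_1-e_2\notin M$ and $e_1-e_3,\,e_2-e_3\in M$. In particular $U^0\not\subset G'$.

In a twin star, two vectors not lying in one of its two bcc stars have one of the products
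\begin{equation}\label{products}
(e_i+h)\cdot(e_i-h)=-\tfrac23,\qquad (e_i+h)\cdot(e_j-h)=-\tfrac53\quad(i\ne j),
\end{equation}
up to sign. So two orthogonal vectors of $G'$ lie in a bcc star contained in $G'$. A bcc star is determined by two orthogonal members, since their sum and difference give two of its cubic axes.

Take a sign for which $U^\pm\subset G$. If $e_3\pm h\notin M$, then $G'$ contains the orthogonal vectors $e_1-e_2$ and $e_3\pm h$. It therefore contains $U^0$, which is false. So $e_3\pm h\in M$, and (\ref{side}) shows that $e_1\pm h,\,e_2\pm h\notin M$.

If $G$ were a twin star, $G'$ would thus contain $e_1+h$ and $e_1-h$. By (\ref{products}), $G'$ would be a twin star, with data $e_i',h'$ satisfying $h'=\pm h$ and $e_i'=\pm e_1$ for some $i$. This gives $G'=G$, which is again false. Hence $G$ is a bcc star, and $(e_1+h,-e_2-h,e_2-e_1)$ is a heavy triad.

\step3 From now on $E$ has no splitting. Then (\ref{chain}) applies and is an equality. By Lemma \ref{system}, the members of $\mathcal L$ cover $P$, contain a common point $b$, and are otherwise disjoint. Two members $\{b,u,w\}$ and $\{b,u',w'\}$ would give the splitting $\pi^{-1}\{u,w\}$, $\pi^{-1}\{u',w'\}$. So $P$ has three points.

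Thus $E$ is the union of narrow symmetric sets $E_1,E_2,E_3$, each of mass $1/3$, and the restrictions of $f$ form a tight triple. Every point of $E$ lies in a triad, by (\ref{EL}), and every triad in $E$ is a permutation of one in $E_1\times E_2\times E_3$. We apply Lemma \ref{labels} to these sets.

Let $\{i,j,l\}=\{1,2,3\}$. Any function of $\xi_l(p)$ that is invariant under $p\mapsto-p$ must be constant. Otherwise the entries $p_i,p_j$ of the triads in two of its level sets would form a splitting. Now
\[
a_i\cdot(-p_j-a_j)=2-a_i\cdot(p_j-a_j).
\]
Taking $p=a$ gives $\rho\ge1/2$. If $\rho>1/2$, all labels are invariant, hence constant, contrary to Lemma \ref{labels}(3). So $\rho=1/2$. With $\varpi=2$ we obtain
\begin{equation}\label{flip}
\xi_l(-p)=\xi_l(p)+1 .
\end{equation}
The function $\xi_l^2+\xi_l$ is invariant and vanishes at $a$. Therefore every label takes its values in $\{0,1\}$.

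\step4 The labels assign to each triad a vertex of the cube $\{0,1\}^3$. A point of $E_i$ determines the two labels $\xi_j,\xi_l$, and so an edge of the cube in direction $i$. The points assigned to one edge form a \emph{fiber}. The three fibers at a vertex form a \emph{cell}, and the triads of that cell are those assigned to the vertex.

By (\ref{flip}), the norm of $f$ on a fiber in $E_i$ depends only on $s=\xi_j+\xi_l$. Call it $x_i(s)$, so that $x_i(0)^2+x_i(1)^2=1/6$. Applying Lemma \ref{narrow} to each cell, and then the Cauchy--Schwarz inequality, we get
\[
3^{-3/2}\le2\sum_{s_1+s_2+s_3=0}x_1(s_1)x_2(s_2)x_3(s_3)\le\tfrac13\big(x_i(0)+x_i(1)\big)\le3^{-3/2}
\]
for each $i$. So every fiber has mass $1/12$, and $f$ is tight on every cell. A cell with only one triad therefore provides a heavy triad.

To find such a cell we need the following fact.
\begin{equation}\label{rhombus}
\text{\it Two points of one fiber have at most one common neighbor in each } E_i .
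\end{equation}
Suppose that $q\ne q'$ in one fiber have common neighbors $c\ne c'$ in $E_i$. The nonzero vectors $q-q'$ and $c-c'$ are orthogonal to each other, and both are orthogonal to $q+q'$ and $c+c'$. Hence the last two vectors are parallel. Their product is $-4$, so
\begin{equation}\label{four}
\frac{2+q\cdot q'}2\cdot\frac{2+c\cdot c'}2=1 .
\end{equation}
For any $y,y'\in E_j$, put $\delta=y-a_j$ and $\delta'=y'-a_j$. Then
\[
\frac{2+y\cdot y'}2=2+\frac{a_j\cdot\delta}2+\frac{a_j\cdot\delta'}2+\frac{\delta\cdot\delta'}2 .
\]
By Lemma \ref{labels}, this number has $2$-adic absolute value at most $1$. Its residue is the sum of the two labels of $y$ and the two labels of $y'$, and so vanishes if $y,y'$ lie in one fiber. The left side of (\ref{four}) thus has residue $0$. This contradiction proves (\ref{rhombus}).

\step5 We apply Lemma \ref{tight} to the eight cells. Each fiber belongs to two cells, and the other four fibers of these cells are distinct. Two distinct points of $\Sigma$ have at most two common neighbors, since a line meets $\Sigma$ at most twice. Hence each pair in a fiber contributes a nonpositive amount to the sum of the eight quantities $D$. Each $D$ is nonnegative, so all of them vanish.

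Assume that every cell has more than one triad. By Lemma \ref{tight}, each cell has a fiber whose points are neighbors of all points of the other two fibers, and those two have at least two points each. By (\ref{rhombus}), the first fiber is a single point.

Call an edge of the cube \emph{thick} if its fiber has more than one point. Exactly two thick edges meet at every vertex, so the thick edges form disjoint cycles of total length $8$. Consider a thick edge. The two one-point fibers at its ends are common neighbors of all its points, so by (\ref{rhombus}) they have different directions. Hence any three consecutive edges of a cycle have three different directions, and every cycle has length divisible by $3$. This is impossible. So some cell has only one triad, and (\ref{shape}) is proved.

\step6 Let $\|v\|=1$ and $\av{v^3}=2/\sqrt3$. Then $f(k)=|v_k|$ is extremal, and $v_pv_qv_r>0$ for every triad in the star. After a translation, $v_k>0$ at $k=e_1-e_2$ and $k=e_2-e_3$, and hence on all of $U^0$. The triads (\ref{side}) then show that $v_{e_i+h}$ and $v_{e_i-h}$ do not depend on $i$. So $v$ has the form (\ref{twin}).
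\end{proof}

\section{Phase Transition in the Landau Theory}

The maximizers are told apart by the spectrum of $v^2$.

\begin{lem}\label{spectrum}
Let $v\in\V_\tau$ and $\eta=\tau(1-\tau)$. Then $N_v$ vanishes outside the following table.
\[
\begin{array}{c|ccccccccc}
s&0&1/3&1&4/3&2&8/3&3&11/3&4\\ \hline
12N_v(s)&12&8\eta&16&2\eta&8&6\eta&8-4\eta&4\eta&1-\eta
\end{array}
\]
In particular, $\av{v^4}=\frac{15}4+\frac54\eta$.
\end{lem}

\begin{proof}
The sums of two vectors of a bcc star consist of $1,12,6,24,12$ vectors with $s=0,1,2,3,4$. These have $12,4,4,2,1$ representations each. This gives the table for $\eta=0$. In general,
\[
12v^2=(Y^2+2|Z|^2|W|^2)+2YZW+2Y\overline{ZW}+Z^2W^2+\overline{Z^2W^2}.
\]
The five terms have disjoint spectra. Indeed, they are distinguished by the component along $h$ together with the class of the planar component modulo the lattice generated by $U^0$. We list the contributions to $144N_v$ that depend on $\tau$.

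In the first term, $|W|^2=1+2\,\mathrm{Re}(\zeta_+\overline{\zeta_-}\ee^{2\ii h\cdot x})$ and $|Z|^2=3+Y$. This gives $72\eta$ at $s=8/3$ and $48\eta$ at $s=11/3$. The second and third terms give amounts proportional to $|\zeta_+|^2+|\zeta_-|^2=1$. In the last two terms, $Z^2=\sum_j\ee^{2\ii e_j\cdot x}+2\overline Z$, while $W^2$ has spectral mass $4\eta$ at $0$ and total mass $1-2\eta$ at $\pm2h$. Together they give $96\eta$, $24\eta$, $24(1-2\eta)$, $6(1-2\eta)$ at $s=1/3,\,4/3,\,3,\,4$. The table follows.
\end{proof}

Let $r_c$ be the supremum of those $r$ for which (\ref{landau}) takes a negative value on some density wave.

\begin{thm}\label{t3}
For the energy (\ref{landau}) on the set of all density waves, we have the following.
\begin{enumerate}
\item Let $J(s)=0$ for $s\ge1$. Then $r_c=8\gamma^2/(27g)$. For $r>r_c$ the only minimizer is $0$. For $r<r_c$ the minimizers are exactly the waves
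\[
\frac{\gamma+\sqrt{\gamma^2-3gr}}{\sqrt3\,g}\,v,
\]
where $v$ is any bcc wave if $J(1/3)>0$, and any bcc or twinned wave if $J(1/3)=0$.
\item Let $J\equiv1$. Then
\[
\frac{32}{405}\frac{\gamma^2}g\le r_c\le\frac{40}{405}\frac{\gamma^2}g .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\|v\|=1$ and $m>0$. Since $N_v(0)=1$, Theorem \ref{t1} gives
\[
\mathcal F(mv)\ge\frac r2m^2-\frac{2\gamma}{3\sqrt3}m^3+\frac g4m^4 .
\]
In case (1), Theorem \ref{t2} and Lemma \ref{spectrum} show that equality holds exactly when $v\in\V_\tau$ and $J(1/3)\tau(1-\tau)=0$. Minimizing over $m$ proves (1).

In case (2), minimizing over $m$ gives
\[
r_c=\frac{2\gamma^2}{9g}\sup_{\|v\|=1}\frac{\av{v^3}^2}{\av{v^4}}.
\]
For a bcc wave the quotient is $16/45$. For any $v$, multiplying $-\Delta v=\kappa^2v$ by $v^3$ gives $\av{|\nabla(v^2)|^2}=\frac43\kappa^2\av{v^4}$. Also $N_v(s)=0$ for $s>4$, and $N_v(1)\ge\av{v^3}^2$ by the Cauchy--Schwarz inequality. Hence
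\[
\tfrac83\av{v^4}=\sum_s(4-s)N_v(s)\ge4+3\av{v^3}^2 .
\]
By Theorem \ref{t1}, the quotient is therefore at most $4/9$.
\end{proof}

\section{Transition States Under Periodic Boundary Conditions}

We turn to the full equation (\ref{pde}). Let $\Gamma^*$ be the lattice of wave vectors of $\Omega$. The state $u=0$ loses linear stability at
\[
\lambda_0=\min\{\omega(k\cdot k):0\ne k\in\Gamma^*\}.
\]
We assume that all minimizing $k$ have the same length $\kappa$, and denote their set by $\Sigma_\Omega$. Their number is not restricted.

For $\lambda<\lambda_0$, the \emph{energy barrier} $B(\lambda)$ is the infimum of $\max F$ over continuous paths in $X$ from $0$ to $\{F<0\}$. It is $+\infty$ if there is no such path. Put
\[
R(s)=\frac1{\omega(s\kappa^2)-\lambda_0}.
\]
If $\Sigma_\Omega$ contains a twin star, define
\begin{equation}\label{K}
K=\tfrac{15}2g-\gamma^2\Big[8R(\tfrac13)+2R(\tfrac43)+6R(\tfrac83)-4R(3)+4R(\tfrac{11}3)-R(4)\Big].
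\end{equation}
These values of $R$ are finite, because the corresponding lengths occur in $\Gamma^*$.

\begin{thm}\label{t4}
As $\beta=\lambda_0-\lambda\to0^+$, the following statements hold.
\begin{enumerate}
\item The limit of $B(\lambda)/\beta^3$ exists in $(0,\infty]$, and
\[
\lim\frac{B(\lambda)}{\beta^3}\ge\frac1{8\gamma^2}.
\]
Equality holds if and only if $\Sigma_\Omega$ contains a bcc star.
\item Let $\Sigma_\Omega$ contain a bcc star. Then the barrier is realized by a path whose highest point is a steady state $u_\lambda$ of (\ref{pde}), and
\[
u_\lambda=\frac{\sqrt3\,\beta}{2\gamma}\,v_\lambda+o(\beta)\quad\text{in }X,\qquad v_\lambda\in\bigcup_\tau\V_\tau .
\]
\begin{enumerate}
\item If $\Sigma_\Omega$ contains no twin star, or if it contains one and $K>0$, then $v_\lambda$ can be taken to be a bcc wave.
\item If $\Sigma_\Omega$ contains a twin star and $K<0$, then $v_\lambda$ can be taken in $\V_{1/2}$.
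\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
Both alternatives occur. Take $\Gamma^*=\Z^3$ and the Ohta--Kawasaki symbol with $\sigma=\kappa^4$. For $\kappa^2=2$, the set $\Sigma_\Omega$ is a bcc star. For $\kappa^2=18$, it contains the twin star with $e_1=(2,-1,-1)$ and $h=(2,2,2)$. Here $R(s)=s/(\kappa^2(s-1)^2)$ and the bracket in (\ref{K}) is positive, so $K$ changes sign as $\gamma^2/g$ grows.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t4}]
The argument has three steps.

\step1 We eliminate the stable modes, as in \cite{MW}, but at the level of the energy. Let $X_0$ be the space of density waves with star in $\Sigma_\Omega$. Write $u=v+z$ with $v\in X_0$ and $z\perp X_0$.

The functional $F$ is a continuous polynomial on $X$. At $\lambda_0$ its quadratic part is coercive in $z$. So there is $\varepsilon>0$ such that, for small $\|v\|$ and $\beta$, the map $z\mapsto F(v+z)$ is uniformly convex on the ball $\|z\|_X\le\varepsilon$ and exceeds a fixed positive constant on its boundary. By the implicit function theorem its minimizer $\Phi(v,\beta)$ is smooth, and
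\[
\Phi(v,\beta)=\gamma\sum_{q\cdot q\ne0,\kappa^2}R(q\cdot q/\kappa^2)\,w_q\ee^{\ii q\cdot x}+O(\|v\|^3+\beta\|v\|^2).
\]
Critical points of $v\mapsto F(v+\Phi)$ give steady states of (\ref{pde}). Substitution yields
\[
F(v+\Phi)=\frac\beta2\|v\|^2-\frac\gamma3\av{v^3}+Q(v)+O(\|v\|^5+\beta\|v\|^4),
\]
where
\[
Q(v)=\frac g4\av{v^4}-\frac{\gamma^2}2\sum_{s\ne0,1}R(s)N_v(s).
\]
Put $v=\beta t\phi$ with $\|\phi\|=1$ and $t\ge0$ bounded, and let $S(\phi)=\av{\phi^3}$. Then
\begin{equation}\label{j}
j_\beta(t,\phi):=\beta^{-3}F(v+\Phi)=\frac{t^2}2-\frac{\gamma S(\phi)}3t^3+\beta t^4Q(\phi)+O(\beta^2t^4),
\end{equation}
and $j_\beta$ extends smoothly to $\beta=0$.

Let $S_\Omega=\max S\ge0$, and fix $t_1>0$ with $\gamma S_\Omega t_1<3/2$. For small $\beta$ we have $j_\beta\ge0$ on $t\le t_1$. Let $\tilde t$ be a continuous function on the unit sphere of $X_0$ with values in $(0,t_1]$. Every admissible path must leave the set $\{t\le\tilde t(\phi),\ \|z\|_X\le\varepsilon\}$, so for small $\beta$
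\begin{equation}\label{cross}
B(\lambda)\ge\beta^3\min_\phi j_\beta(\tilde t(\phi),\phi).
\end{equation}
If $S_\Omega=0$, we take $\tilde t=t_1$ arbitrarily large and find that $B/\beta^3\to\infty$.

\step2 Let $S_\Omega>0$. Put $t_1=4/(3\gamma S_\Omega)$ and $\mathcal U=\{\phi:S(\phi)\ge S_\Omega/2\}$. For $\phi\in\mathcal U$ and small $\beta$, the function $j_\beta(\cdot,\phi)$ is negative at $3t_1$. On $[0,3t_1]$ it has a unique maximum, which is nondegenerate and lies at $t_\beta(\phi)=1/(\gamma S(\phi))+O(\beta)$. The maximal value is
\begin{equation}\label{psi}
\psi_\beta(\phi)=\frac1{6\gamma^2S(\phi)^2}+\frac{\beta\,Q(\phi)}{\gamma^4S(\phi)^4}+O(\beta^2).
\end{equation}

Let $\phi_\beta$ minimize $\psi_\beta$ on $\mathcal U$. Compare it in (\ref{psi}) with the maximizers of $S$. This shows that every limit point of $\phi_\beta$ maximizes $S$, and minimizes $Q$ among the maximizers of $S$. In particular $\phi_\beta$ is interior to $\mathcal U$. So $(t_\beta(\phi_\beta),\phi_\beta)$ is a critical point of $j_\beta$, and gives a steady state $u_\lambda$. The path $v+\Phi$ with $v=\beta t\phi_\beta$, $0\le t\le3t_1$, has its highest point at $u_\lambda$. Hence $B\le F(u_\lambda)$.

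For the reverse inequality, use (\ref{cross}) with $\tilde t=\min(t_\beta,t_1)$ on $\mathcal U$ and $\tilde t=t_1$ elsewhere. This function is continuous, because $t_\beta>t_1$ on $\partial\mathcal U$. Where $\tilde t=t_1$ we have $S\le\frac34S_\Omega+O(\beta)$, and so
\[
j_\beta\ge t_1^2/6-O(\beta)>\psi_\beta(\phi_\beta).
\]
Elsewhere $j_\beta(\tilde t(\phi),\phi)=\psi_\beta(\phi)$. Thus $B=F(u_\lambda)$, and
\[
B(\lambda)/\beta^3\to1/(6\gamma^2S_\Omega^2).
\]

\step3 By Theorems \ref{t1} and \ref{t2}, $S_\Omega^2\le4/3$, with equality exactly when $\Sigma_\Omega$ contains a bcc star. This proves (1). In the case of equality, the maximizers of $S$ are the elements of $X_0\cap\bigcup_\tau\V_\tau$. If $\Sigma_\Omega$ contains no twin star, they are all bcc waves. Otherwise every $\tau$ occurs, and Lemma \ref{spectrum} gives
\[
Q|_{\V_\tau}=Q|_{\V_0}+\frac K{24}\,\tau(1-\tau).
\]
The minimum is at $\tau\in\{0,1\}$ if $K>0$, and at $\tau=1/2$ if $K<0$. With Step 2, this proves (2).
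\end{proof}

\section{Physical remarks}

\subsection{The cubic term}
For $\|v\|=1$, the cubic invariant of the hexagonal pattern is $\sqrt{2/3}\approx0.82$. That of the icosahedral star of thirty vectors, with equal positive amplitudes, is $4/\sqrt{30}\approx0.73$. The bcc value is $2/\sqrt3\approx1.15$. Theorems \ref{t1} and \ref{t2} extend this familiar comparison to all structures.

\medskip
\noindent{\bf Physical Conclusion 7.1.}
{\it No crystal or quasicrystal built from waves of one wavelength has a larger normalized cubic invariant than bcc. The cubic term alone, however, cannot distinguish bcc from its twinned waves.}
\medskip

A twinned wave superposes two bcc waves whose stars are mirror images in a $(111)$ plane and share six vectors. It fills space and has no interface. By Lemma \ref{spectrum}, its intensity is modulated at wave number $\kappa/\sqrt3$, whereas the intensity of a bcc wave has no modulation below $\kappa$. This is why a coarse-grained repulsion selects bcc in Theorem \ref{t3}. The transition is of first order: the amplitude jumps by $4\gamma/(3\sqrt3\,g)$ at $r_c$.

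\subsection{The barrier near the spinodal}
Theorem \ref{t4} agrees with the view of \cite{GM,Kl} that, near the spinodal, the cubic term governs the state at the top of the barrier.

\medskip
\noindent{\bf Physical Conclusion 7.2.}
{\it In a periodic cell with one critical wave number, the barrier per unit volume is at least $(\lambda_0-\lambda)^3/(8\gamma^2)$ to leading order. This value is reached exactly in the cells that admit a critical bcc wave. If the cell also admits critical twinned waves, the transition state is bcc for $K>0$ and an equal-weight twin for $K<0$.}

\subsection{Limits of the results}
Theorem \ref{t3} concerns the Landau energy on waves of one wavelength. In Theorem \ref{t4} the torus is fixed as $\lambda\to\lambda_0$, so localized nuclei in an infinite medium are not covered. For the local quartic term, the expected value of $r_c$ is the lower bound in Theorem \ref{t3}(2). This amounts to the inequality $\av{v^3}^2\le\frac{16}{45}\av{v^2}\av{v^4}$, which we have not proved.

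\appendix
\section{Two Combinatorial Lemmas}

\subsection{Triple systems without quadrilaterals}
Let $\mathcal L$ be a family of three-element subsets of a finite set $P$. Two distinct points are \emph{joined} if they lie in a common member.

\begin{lem}\label{system}
Suppose that for any two distinct points, at most one point is joined to both. If $x_a\ge0$ and $\sum_{a\in P}x_a^2=1$, then
\[
\Lambda(x):=\sum_{\{a,c,d\}\in\mathcal L}x_ax_cx_d\le3^{-3/2}.
\]
If equality holds and all $x_a>0$, then some point lies in every member, and every other point lies in exactly one member.
\end{lem}

\begin{proof}
The hypothesis implies that two members share at most one point. Let $x$ be a maximizer. Delete the points where it vanishes and the members containing them. With $\ell=3\Lambda(x)$, the Euler--Lagrange equations are
\begin{equation}\label{ELa}
\ell x_a=\sum_{\{c,d\}:\,\{a,c,d\}\in\mathcal L}x_cx_d .
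\end{equation}
Let $y=x_b$ be the largest coordinate, and let $N$ be the set of points joined to $b$. Put
\[
s=\sum_{a\in N}x_a,\qquad m=\sum_{a\in N}x_a^2,\qquad \mu=1-y^2-m\ge0 .
\]
Equation (\ref{ELa}) at $b$ gives $m\ge2\ell y$. Since $x_cx_d\le y(x_c+x_d)/2$, it also gives $s\ge2\ell$.

A member not containing $b$ has at most one point in $N$. A point outside $N\cup\{b\}$ lies in at most one member meeting $N$. Summing (\ref{ELa}) over $N$ therefore gives $\ell s\le ys+\mu/2$. Hence $\mu\ge4\ell(\ell-y)$, an inequality that is trivial when $y>\ell$. We conclude that
\[
1=y^2+m+\mu\ge3\ell^2+(y-\ell)^2 ,
\]
which is the desired bound.

In the case of equality, $y=\ell=1/\sqrt3$, so $y^2+m\ge1$ and $\mu=0$. Then $P=N\cup\{b\}$, and every member contains $b$.
\end{proof}

\subsection{Tight triples}
Let $(f_1,f_2,f_3)$ be tight, with supports $A_i$, and put $m_i=f_i^2/\|f_i\|^2$. Two points are \emph{partners} if they are two entries of a triad in $A_1\times A_2\times A_3$. Partners are in particular neighbors. Let $c(q,q')$ be the number of common partners of $q$ and $q'$, and set
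\[
D=\sum_{i=1}^3\ \sum_{q,q'\in A_i,\ q\ne q'}m_i(q)m_i(q')\big(c(q,q')-1\big).
\]

\begin{lem}\label{tight}
Every point of the supports lies in a triad, and $D\ge0$. Suppose that $D=0$ and that there is more than one triad. Then for some $\{i,j,l\}=\{1,2,3\}$, the sets $A_i$ and $A_j$ have at least two points each, and every point of $A_l$ is a partner of every point of $A_i\cup A_j$.
\end{lem}

\begin{proof}
A point in no triad could be removed without changing $T$, contradicting Lemma \ref{narrow}. Normalize $\|f_i\|=1$. For $p\in A_i$, let $n_j(p)$ be the $m_j$-mass of its partners in $A_j$. We first show that
\begin{equation}\label{point}
n_j(p)+n_l(p)\le1+m_i(p),\qquad \{i,j,l\}=\{1,2,3\},
\end{equation}
by induction on the number of triads. For one triad both sides equal $2$.

Otherwise decompose as in (\ref{split}), say along $\xi_3$. Equality there shows that each $(f_1^s,f_2^s,f_3)$ is tight, and that
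\[
\theta_s:=\|f_1^s\|^2=\|f_2^s\|^2\in(0,1),\qquad \sum_s\theta_s=1 .
\]
Mark the normalized quantities of these triples by a superscript $s$. For $p\in A_3$ we have $n_j(p)=\sum_s\theta_sn_j^s(p)$, and (\ref{point}) follows by averaging. For $p$ in the support of $f_1^s$ we have $n_2=\theta_sn_2^s$, $n_3=n_3^s$ and $m_1=\theta_sm_1^s$. Hence
\[
n_2+n_3=\theta_s(n_2^s+n_3^s)+(1-\theta_s)n_3\le\theta_s+m_1+(1-\theta_s)n_3\le1+m_1 .
\]
Equality requires $n_3(p)=1$. The case $p\in A_2$ is the same.

Next, the Cauchy--Schwarz inequality gives
\[
1=T(f_1,f_2,f_3)^2\le\sum_{p_3\in A_3}\Big(\sum_{p_1+p_2=-p_3}f_1(p_1)f_2(p_2)\Big)^2 .
\]
Expand the square. The diagonal terms add up to $\alpha_{12}$, where
\[
\alpha_{ij}=\sum_{p\in A_i}m_i(p)n_j(p)=\alpha_{ji}.
\]
Each other term is at most $\frac12\big(m_1(p_1)m_1(p_1')+m_2(p_2)m_2(p_2')\big)$. Adding the three inequalities of this kind, we obtain
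\[
3\le\alpha_{12}+\alpha_{23}+\alpha_{31}+\frac12\Big(D+3-\sum_i\sum_{p\in A_i}m_i(p)^2\Big).
\]
This rearranges to
\[
D\ge\sum_i\sum_{p\in A_i}m_i(p)\big(1+m_i(p)-n_j(p)-n_l(p)\big),
\]
and the right side is nonnegative by (\ref{point}).

If $D=0$, then (\ref{point}) is an equality at every point. In the decomposition above this forces $n_3=1$ on $A_1\cup A_2$. Both of these sets have at least two points, because $\xi_3$ is not constant.
\end{proof}

\end{document}
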